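\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\lcm}{lcm}

\title{Strong factorization of toroidal modifications through tame orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E05; 14M25; 14A21}

\begin{document}

\maketitle

\begin{abstract}
We prove Oda's strong factorization conjecture, in every dimension, over ordered rings with enough units. By a sieve argument it follows that two smooth fans with the same support have a common refinement by boundedly many ordinary blowups and root constructions of prime order, where the large primes can be chosen outside any given finite set. The bound depends only on the dimension and the number of cones. As a consequence, toroidal modifications of log-regular varieties admit strong factorizations through tame orbifolds once the characteristic exceeds a bound that depends only on their local combinatorics.
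\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field and let $X$ be a log-regular variety over $k$, in the sense of Kato \cite{Kato}. The toroidal modifications of $X$ correspond to the subdivisions of its cone complex $\Sigma_X$. The tropical compactifications of Tevelev \cite{Tevelev} and Ulirsch \cite{Ulirsch} depend on the choice of such a subdivision, and one would like to know how two choices are related. Oda's \emph{strong factorization conjecture} \cite{Oda} predicts that two smooth subdivisions always have a common refinement that arises from each of them by blowing up strata. It is the combinatorial core of Hironaka's strong factorization problem (see \cite[Conjecture 0.2.1]{AKMW}).

Tschinkel and Zhang \cite{TZ} have recently proved Oda's conjecture in dimension three. In arbitrary dimension, Adiprasito and Pak \cite{AP} have proved its weighted form, in which blowups with arbitrary weights are allowed. Their theorem puts no restriction on the resulting quotient singularities, which in positive characteristic may be wild. In this article we control the arithmetic of these singularities in every dimension. We begin with the toric case.

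\begin{theorem}\label{thm_toric}
For all $n$ and $r$ there is a constant $K=K(n,r)$ with the following property. Let $\Delta_1$ and $\Delta_2$ be smooth fans in $\Q^n$ with the same support and with at most $r$ cones each, and let $m\geq1$ be an integer. Then there is a smooth toric stack that is obtained from each of $X(\Delta_1)$ and $X(\Delta_2)$ by at most $K$ operations of the following two kinds:
\begin{enumerate}[(i)]
\item the ordinary blowup of an orbit closure;
\item the $q$-th root construction along an invariant prime divisor, where $q$ is a prime number such that $q\leq K$ or $q\nmid m$.
\end{enumerate}
\end{theorem}

The constant depends neither on $m$ nor on the position of the cones in the lattice. For instance, one constant $K(n)$ serves for all monomial Cremona transformations of $\PP^n$. In a statement of bounded length the large primes cannot be dispensed with (Example \ref{example_sharp}).

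Call a positive integer \emph{$(m,K)$-admissible} if it has the form $d_0q_1\cdots q_s$, where $d_0\leq K$, $s\leq K$, and the $q_i$ are primes not dividing $m$. For log-regular varieties only the local complexity of the modifications matters.

\begin{theorem}\label{thm_logregular}
For all $n$ and $r$ there is a constant $K=K(n,r)$ with the following property. Let $X$ be a log-regular variety of dimension $n$. Let $X_1$ and $X_2$ be smooth toroidal modifications of $X$ such that every cone of $\Sigma_X$ contains at most $r$ cones of each $\Sigma_{X_i}$. Then for every $m\geq 1$ there are sequences of weighted blowups of closed strata
\begin{equation*}
X_1\longleftarrow\cdots\longleftarrow Z\longrightarrow\cdots\longrightarrow X_2
\end{equation*}
over $X$ such that
\begin{enumerate}[(i)]
\item all cones of all varieties in these sequences are simplicial, of $(m,K)$-admissible multiplicity,
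\item the centers are disjoint from the strata whose cones belong to both $\Sigma_{X_1}$ and $\Sigma_{X_2}$, and
\item every point of $X$ lies in the image of at most $K$ centers.
\end{enumerate}
\end{theorem}

Taking for $m$ the characteristic of $k$ gives the following.

\begin{corollary}\label{cor_tame}
In the situation of Theorem \ref{thm_logregular} suppose that $k$ has characteristic $p>K(n,r)$. Then there is a smooth tame Deligne--Mumford stack that is obtained from each of $X_1$ and $X_2$ by ordinary blowups of closed strata and root constructions of order prime to $p$.
\end{corollary}

These results apply in particular to a sch\"on subvariety $Y$ of a torus $T$. Suppose that $\overline{Y}_i\subseteq X(\Delta_i)$, for $i=1,2$, are tropical compactifications in smooth toric varieties. Both fans have support $\Trop(Y)$, and the morphisms $\overline{Y}_i\to[X(\Delta_i)/T]$ are smooth (see \cite{Tevelev} and \cite[Section 2]{Ulirsch}). So the factorization of Theorem \ref{thm_toric} pulls back to a strong factorization of $\overline{Y}_1\dashrightarrow\overline{Y}_2$.

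Our approach is to change the ring of coefficients. Smooth fans and their blowups make sense over any ordered integral domain $R$. For $R=\Z$ they are the usual ones, and for $R=\Q$ they are simplicial fans and weighted blowups. We say that $R$ has \emph{enough units} if, roughly, finitely many primitive linear forms can always be made to take unit values simultaneously (Definition \ref{def_units}).

\begin{theorem}\label{thm_ring}
Let $R$ be an ordered domain with enough units. Let $\Delta_1$ and $\Delta_2$ be smooth fans over $R$ with the same support, and let $\Lambda$ be a common subfan. Then $\Delta_1$ and $\Delta_2$ have a common iterated blowup over $R$ in which no center belongs to $\Lambda$.
\end{theorem}

Theorem \ref{thm_ring} is proved in Sections \ref{section_fans} to \ref{section_factorization}. Adiprasito and Pak's theorem is the case $R=\Q$, and it is not used in the proof. The main point is that the blowup of a maximal cone can be \emph{performed} before its boundary is subdivided, while its weights are \emph{chosen} afterwards. Together with Lemma \ref{lemma_filling}, this turns all arithmetic conditions on the weights into conditions on the values of linear forms. In Section \ref{section_weights} we use Brun's sieve to show that a suitable localization of an ultrapower of $\Z$ has enough units, and we deduce the other results.

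We do not prove Oda's conjecture itself. The ring $\Z$ does not have enough units, and the conjecture remains open in dimension at least four. We also do not know whether the bound in Corollary \ref{cor_tame} can be made independent of $r$, and our argument does not give an explicit value of $K$.

Several ingredients come from earlier work. The strategy of projecting from an anchor and refining a subdivision until it is striped is due to Adiprasito and Pak \cite{AP}, and the coordinates of the anchor are the main invariant in \cite{TZ}. Ordering cones by a convex function goes back to Morelli \cite{Morelli}, and adapting a fan to a hyperplane goes back to De Concini and Procesi \cite{DCP}. Rings with many units are a standard tool in $K$-theory \cite{vdK}. The passage from a nonstandard ring to a uniform bound follows the proof of bounded generation by Carter, Keller, and Paige \cite{Morris}. For weak factorization we refer to \cite{Morelli, Wlodarczyk, AKMW}, and for strong factorization along a single valuation to \cite{Karu}.

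\subsection{Conventions}

Logarithmic structures are defined in the Zariski topology, as in \cite{Ulirsch}. The \emph{multiplicity} $\mult\sigma$ of a simplicial rational cone is the index of the subgroup generated by its primitive generators in the lattice points of its span. A weighted blowup is the toroidal modification given by a star subdivision.

Throughout, $R$ is a totally ordered integral domain with fraction field $F$, and $N$ is a free $R$-module of finite rank. Cones are polyhedral cones in $N_F=N\otimes_RF$, and we use the elementary theory of polyhedra over the ordered field $F$. A fan is finite and consists of strictly convex cones. We write $\langle a_1,\ldots,a_s\rangle$ for the cone generated by the $a_i$. If $U$ is a union of cones of a fan $\Delta$, then $\Delta|_U$ is the subfan with support $U$. We write $c*\Delta$ for the collection of all cones $\tau$ and $\tau+\langle c\rangle$ with $\tau\in\Delta$.

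\section{Smooth fans over ordered rings}\label{section_fans}

\subsection{Rings with enough units}

A linear form $N\to R$ is \emph{primitive} if it is surjective.

\begin{definition}\label{def_units}
The ordered domain $R$ has \emph{enough units} if its finitely generated ideals are principal and the following holds. For every $N$, all primitive linear forms $\ell_1,\ldots,\ell_s$ on $N$, and every full-dimensional cone $Q\subseteq N_F$, there is a vector $c\in N$ in the interior of $Q$ such that all $\ell_j(c)$ are units.
\end{definition}

We assume that $R$ has enough units until the end of Section \ref{section_factorization}. By the first condition, $N\cap W$ is a free direct summand of $N$, with free quotient, for every subspace $W\subseteq N_F$. So every ray has a \emph{primitive generator}, unique up to a positive unit, and every hyperplane has a primitive equation, unique up to a unit.

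\begin{lemma}\label{lemma_units}
Every element of $R$ is a difference of two positive units. Every positive element of $R$ is a sum of two positive units.
\end{lemma}

\begin{proof}
Given $t\in R$, choose $(x,y)\in R^2$ such that $x$, $y$, and $tx+y$ are positive units. Then $t=(tx+y)/x-y/x$. For $t>0$ argue in the same way with the forms $x$, $y$, and $tx-y$.
\end{proof}

\subsection{Blowups}

A cone is \emph{smooth} if it is generated by part of a basis of $N$, and a fan is smooth if all its cones are. A vector $c$ is \emph{central} in a smooth cone $\sigma$ if its coordinates with respect to primitive generators of $\sigma$ are positive units. A \emph{blowup} of a smooth fan with \emph{center} $\sigma$ is the star subdivision at a central vector of $\sigma$. It is again a smooth fan.

A sequence of blowups of a subfan extends to the whole fan, by using the same central vectors. We do this without further mention. The following observation lets us postpone the choice of a central vector.

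\begin{lemma}\label{lemma_late}
Let $\sigma$ be a maximal cone of a smooth fan $\Delta$, and let $Y$ be an iterated blowup of $\Delta-\{\sigma\}$. Then $Y\cup\big(c*Y|_{\partial\sigma}\big)$ is an iterated blowup of $\Delta$ for every central vector $c$ of $\sigma$.
\end{lemma}

\begin{proof}
First blow up $\Delta$ at $c$, and then perform the sequence that leads to $Y$.
\end{proof}

\begin{lemma}\label{lemma_insulation}
Let $A$ be a smooth fan and let $U\subseteq N_F$ be such that $U\cap|A|$ is a union of cones of $A$.
\begin{enumerate}[(i)]
\item There is an iterated blowup $A'$ of $A$ in which every cone meets $U$ in a face. Its centers meet $U-\{0\}$ and are not contained in $U$.
\item The result of a sequence of blowups of $A'$ with centers in $U$ is determined by its restriction to $U\cap|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Blow up, in order of decreasing dimension, all cones of $A$ that meet $U-\{0\}$ and are not contained in $U$. No new ray lies in $U$. A cone of $A'$ with all its rays in $U$ is therefore a cone of $A$ that has not been blown up, so it lies in $U$. This proves (i). In (ii), the subdivision of a cone $\rho\in A'$ is the join of the subdivision of the face $\rho\cap U$ with the opposite face.
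\end{proof}

\subsection{Cutting along hyperplanes}

A fan is \emph{adapted} to a linear form $\ell$ if $\ell$ does not take both signs on any of its cones.

\begin{lemma}\label{lemma_cutting}
Every smooth fan $\Delta$ has an iterated blowup that is adapted to a given linear form $\ell\colon N\to R$.
\end{lemma}

\begin{proof}
We use induction on the number of cones. Let $\sigma$ be a maximal cone and let $Y$ be an iterated blowup of $\Delta-\{\sigma\}$ adapted to $\ell$. We may assume that $\ell$ takes both signs on $\sigma$. On the lattice points of the span of $\sigma$ write $\ell=g\ell'$ with $g>0$ and $\ell'$ primitive. By Definition \ref{def_units} there is a central vector $c$ of $\sigma$ for which $\ell'(c)$ is a positive unit. Pass to $Y\cup(c*Y|_{\partial\sigma})$.

Now every two-dimensional cone on which $\ell$ takes both signs has the form $\langle c,b\rangle$ with $\ell(b)<0$, and $\ell(c)$ divides $\ell(b)$. Write $-\ell(b)/\ell(c)=\lambda+\mu$ with positive units $\lambda,\mu$. Blow up at $b+\lambda c$ and then at $b+(\lambda+\mu)c$. The form $\ell$ is negative on the first vector and zero on the second, and the first vector is no longer adjacent to $c$. Every other ray $\langle z\rangle$ that formed a cone with $c$ and $b$ satisfies $\ell(z)\leq0$, because $\ell$ did not change sign on $\langle b,z\rangle$. So we have removed one two-dimensional cone on which $\ell$ takes both signs, and created none. Repeating this finishes the proof.
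\end{proof}

A fan with convex full-dimensional support is \emph{projective} if there is a convex function $\varphi$ on its support that agrees with a linear form $\varphi_\sigma$ on each maximal cone $\sigma$, the forms $\varphi_\sigma$ being distinct. Projectivity is preserved by blowups and by passing to subfans with convex full-dimensional support.

\begin{corollary}\label{cor_cutting}
Let $\Delta$ be a smooth fan.
\begin{enumerate}[(i)]
\item Every fan with the same support is refined by an iterated blowup of $\Delta$.
\item If $|\Delta|$ is convex and full-dimensional, then $\Delta$ has a projective iterated blowup.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), adapt $\Delta$ to finitely many linear forms that define the cones of the other fan. For (ii), let $\Delta'$ be an iterated blowup adapted to the equations $\ell_j$ of all cones of codimension one in $\Delta$. As for any sequence of star subdivisions, there is a piecewise linear function $\psi$ on $\Delta'$ that is strictly convex on the subdivision of each maximal cone of $\Delta$. For small $\varepsilon>0$ the function $\sum|\ell_j|+\varepsilon\psi$ is strictly convex across every interior wall of $\Delta'$.
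\end{proof}

\section{Striped fans}\label{section_stripes}

In this section $N$ has rank $n$. Fix a primitive vector $v\in N$, the \emph{anchor}, and let $\pi\colon N\to\overline{N}=N/Rv$ be the projection. We choose a splitting and write points of $N_F$ as $(y,t)$ with $y\in\overline{N}_F$ and $v=(0,1)$.

\subsection{Steps and caps}

Let $B$ be a smooth fan in $\overline{N}_F$ of pure dimension $n-1$. Suppose that $a_1,\ldots,a_{n-1}\in N$ project to primitive generators of a maximal cone of $B$. We call
\begin{equation*}
\langle a_1,\ldots,a_{n-1},v\rangle\qquad\text{and}\qquad\langle a_1,\ldots,a_{n-1},a_i+\lambda v\rangle\ ,
\end{equation*}
where $\lambda$ is a unit, a \emph{cap} and a \emph{step} over $B$ respectively. The face $\langle a_i,a_i+\lambda v\rangle$ is the \emph{vertical edge} of the step. We will recognize steps by the following criterion.
\begin{quote}
$(\ast)$ If $\pi$ maps a basis of $N$ onto a set of $n-1$ primitive generators of a maximal cone of $B$, then this basis generates a step.
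\end{quote}
Indeed, two of the basis vectors have the same image, and their difference is a primitive vector of $Rv$.

\begin{definition}
A smooth fan \emph{lies over} $B$ if each of its cones is a face of a step or a cap over $B$; this step or cap need not belong to the fan. A smooth fan is \emph{$v$-striped} if its support is a strictly convex cone with $v$ in its interior and it lies over a complete smooth fan.
\end{definition}

If a fan lies over $B$, then each of its cones on which $\pi$ is injective maps isomorphically onto a cone of $B$. For a function $f$ that is linear on the cones of $B$, let $\Gamma_B(f)$ be the fan formed by the graphs of $f$ over these cones.

\begin{lemma}\label{lemma_lifting}
Let $W$ lie over $B$, and let $B'$ be a blowup of $B$ with center $\tau$. Then $W$ has an iterated blowup that lies over $B'$ and all of whose centers map isomorphically onto $\tau$.
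\end{lemma}

\begin{proof}
Blow up, in any order, all cones of $W$ that map isomorphically onto $\tau$, at the lifts of the given central vector. It suffices to look at the effect on a step or a cap over a cone containing $\tau$. Say that $\tau$ is generated by the $\pi(a_j)$ with $j\in J$, and that the central vector is the image of $w=\sum_{j\in J}a_j$.

A cap, or a step with $i\notin J$, contains a single center. The new maximal cones arise by replacing one $a_j$ with $j\in J$ by $w$, and they are caps or steps over $B'$.

A step with $i\in J$ contains two centers, with central vectors $w$ and $w+\lambda v$. By symmetry we may assume that $w$ comes first. Replacing $a_j$ by $w$, for $j\in J-\{i\}$, gives a step over $B'$ that does not contain the second center. Replacing $a_i$ by $w$ gives a cone that the second blowup divides into steps over $B'$ with vertical edge $\langle w,w+\lambda v\rangle$.
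\end{proof}

\subsection{The structure of a striped fan}

Let $Z$ be a projective fan with convex function $\varphi$. Call $\varphi_\sigma(v)$ the \emph{slope} of the maximal cone $\sigma$. By convexity, the maximal cones met by a general line in the direction of $v$ are met in the order of strictly increasing slope.

\begin{lemma}\label{lemma_structure}
Let $Z$ be projective and $v$-striped over $B$, with support $\{t\geq f_0(y)\}$. There are functions $f_0\leq f_1\leq\cdots\leq f_s$, linear on the cones of $B$, with the following properties.
\begin{enumerate}[(i)]
\item The difference $f_l-f_{l-1}$ is a positive unit $\lambda_l$ on one primitive generator $e_l$ of $B$, and it vanishes on all other rays.
\item The maximal cones of $Z$ over a maximal cone $\beta\in B$ are the cap $\{t\geq f_s\}$ and the steps $\{f_{l-1}\leq t\leq f_l\}$ for those $l$ with $e_l\in\beta$.
\end{enumerate}
In particular, $Z$ is an iterated blowup of $v*\Gamma_B(f_0)$.
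\end{lemma}

\begin{proof}
The maximal cones over $\beta$ form a chain of steps followed by a cap, and consecutive members share a facet. Every vertical edge of $Z$ over a ray of $\beta$ is the vertical edge of exactly one of these steps. The slope of a step depends only on its vertical edge, and slopes increase strictly along the chain. So if we list all vertical edges of $Z$ by increasing slope, breaking ties arbitrarily, then the list is compatible with every chain. If the $l$-th edge is $\langle a,a+\lambda v\rangle$ with $\lambda>0$, put $e_l=\pi(a)$ and $\lambda_l=\lambda$. This gives (i) and (ii). For the last claim, blow up successively at the vectors $(e_l,f_{l-1}(e_l))+\lambda_lv$.
\end{proof}

\subsection{Filling a cone by steps}

Say that a vector is \emph{transversal} to a smooth fan of pure dimension $n$ if the primitive equation of every cone of codimension one takes a unit value on it. If $v$ is transversal, then $\pi$ maps the lattice points of the span of each such cone isomorphically onto $\overline{N}$.

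The next lemma converts stripes in the base, for a second anchor, into steps for the anchor $v$.

\begin{lemma}\label{lemma_filling}
Let $\sigma$ be a smooth cone of dimension $n$ such that $v$ is transversal to its fan of faces and $\pm v\notin\sigma$. Let $c$ be central in $\sigma$, with $\overline{c}=\pi(c)$ primitive. Let $B$ be a projective $\overline{c}$-striped fan with support $\pi(\sigma)$, and let $D$ be a smooth subdivision of $\partial\sigma$ that lies over $B$. Then $c*D$ has an iterated blowup, with all centers containing $c$, whose maximal cones are steps over $B$.
\end{lemma}

\begin{proof}
The fan $B$ is $\overline{c}$-striped over a complete smooth fan $C$ for the lattice $\overline{N}/R\overline{c}$. Fix primitive generators of the rays of $C$, and let $f_l$, $e_l$, $\lambda_l$ be the data that Lemma \ref{lemma_structure} attaches to $B$ and $\overline{c}$. As generators of the rays of $B$ we take $\overline{c}$ and the lifts of the generators of $C$. As generators of the rays of $D$ we take the lifts of the generators of $B$.

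For a maximal cone $\gamma\in C$, let $G_l(\gamma)$ be the set of generators of the graph of $f_l$ over $\gamma$. The generators of a maximal cone $\eta\in D$ project bijectively onto those of a maximal cone of $B$. For some $\gamma$ their image is therefore either $G_{h-1}(\gamma)\cup G_h(\gamma)$ with $e_h\in\gamma$, or $G_s(\gamma)\cup\{\overline{c}\}$. We say that $\eta$ has \emph{level} $h$ in the first case and level $\infty$ in the second.

We perform $s$ rounds of blowups. Put $w_l=(e_l,f_{l-1}(e_l))\in\overline{N}$. In round $l$ we go through the generators $a$ of the current link of $c$ with $\pi(a)=w_l$, in any order, and blow up at $a+\lambda_lc$. Such a blowup replaces $a$ by $a+\lambda_lc$ in the link of $c$. It also splits off the cone $\eta+\langle a+\lambda_lc\rangle$ for each maximal cone $\eta$ of the link that contains $a$. The link keeps its combinatorial type, so each of its maximal cones keeps its $\gamma$ and its level $h$.

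We claim that after round $l$ the generators of such a cone are unchanged if $h>l$, and project onto $G_l(\gamma)$ if $h\leq l$. Assume this after round $l-1$. If $e_l\notin\gamma$, then round $l$ does not affect the cone, $h\neq l$, and $G_l(\gamma)=G_{l-1}(\gamma)$. If $e_l\in\gamma$ and $h>l$, then the generators over $e_l$ have height at least $f_{h-1}(e_l)>f_{l-1}(e_l)$, so again the cone is not affected.

Suppose finally that $e_l\in\gamma$ and $h\leq l$. At the start of the round the generators project onto $G_{l-1}(\gamma)$ or onto $G_{l-1}(\gamma)\cup G_l(\gamma)$. The set $G_l(\gamma)$ arises from $G_{l-1}(\gamma)$ by replacing $w_l$ by $w_l+\lambda_l\overline{c}$, and this proves the claim. Moreover, every cone split off from this cone during the round has both $a$ and $a+\lambda_lc$ among its generators. Its generators therefore project onto $G_{l-1}(\gamma)\cup G_l(\gamma)$, and it is a step over $B$ by $(\ast)$.

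After the last round, the generators of each maximal cone containing $c$ project onto some $G_s(\gamma)\cup\{\overline{c}\}$. By $(\ast)$ these cones are steps over $B$ as well.
\end{proof}

\section{Strong factorization}\label{section_factorization}

We prove Theorem \ref{thm_ring} together with the following statement.

\begin{proposition}\label{prop_striping}
Let $Z$ be a projective smooth fan whose support is a strictly convex full-dimensional cone $Q\subseteq N_F$. If $v\in N$ lies in the interior of $Q$ and is transversal to $Z$, then $Z$ has a $v$-striped iterated blowup.
\end{proposition}

The proof is by induction on the dimension $n$ of the fans. In Theorem \ref{thm_ring} the rank of $N$ may be larger than $n$. Both statements are trivial for $n\leq1$. So let $n\geq2$, and assume that both hold in smaller dimension.

\subsection{Existence of stripes}

\begin{proof}[Proof of Proposition \ref{prop_striping}]
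By transversality, $v$ is central in a maximal cone $\sigma_\infty$ of $Z$ and lies in no other cone. List the remaining maximal cones as $\sigma_1,\ldots,\sigma_q$ by increasing slope, and put
\begin{equation*}
L_j=\partial Q\cup\sigma_1\cup\cdots\cup\sigma_j\ .
\end{equation*}
Since $\pm v\notin\sigma_j$, the cone $S_j=\pi(\sigma_j)$ is strictly convex. No facet of $\sigma_j$ is parallel to $v$. Hence $\partial\sigma_j$ is the union of a lower graph $\partial_-\sigma_j$ and an upper graph $\partial_+\sigma_j$ over $S_j$, and these meet exactly over $\partial S_j$.

Write $Q=\{t\geq g_0(y)\}$, and let $g_j(y)-g_{j-1}(y)$ be the length of the fiber of $\sigma_j$ over $y$, taken to be zero outside $S_j$. The functions $g_j$ are continuous. For general $y\in S_j$ the fiber of $\sigma_j$ is $[g_{j-1}(y),g_j(y)]$, by the choice of the order, and by continuity this holds for all $y\in S_j$. It follows that
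\begin{equation*}
L_j=\{g_0\leq t\leq g_j\}\ ,\qquad \sigma_j\cap L_{j-1}=\partial_-\sigma_j\ ,\qquad \partial\sigma_\infty\subseteq L_q\ .
\end{equation*}

Let $Z_j$ be the subfan of $Z$ that consists of $\sigma_1,\ldots,\sigma_j$ and all cones of dimension less than $n$. We claim that \emph{$Z_j$ has an iterated blowup whose restriction to $L_j$ lies over a complete smooth fan.} For $j=0$ no blowup is needed, because $Z|_{\partial Q}$ projects isomorphically onto a complete smooth fan.

Suppose that $Y$ is an iterated blowup of $Z_{j-1}$ such that $Y|_{L_{j-1}}$ lies over $B$. Write $\sigma=\sigma_j$ and $S=S_j$. We keep the names $Y$ and $B$ when these fans are blown up further.

\smallskip
\noindent\framebox{Step 1:} The fan $Y|_{\partial_-\sigma}$ projects isomorphically onto a subfan $B|_S$ of $B$. The fan $Y|_{\partial_+\sigma}$ projects isomorphically onto another fan $B^+$ with support $S$, which is smooth by transversality. The two fans agree on $\partial S$. By Theorem \ref{thm_ring} in dimension $n-1$ they have a common iterated blowup with no center in $\partial S$.

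Lift the blowups of $B|_S$ to $Y|_{L_{j-1}}$ by Lemma \ref{lemma_lifting}, and perform the blowups of $B^+$ on $Y|_{\partial_+\sigma}$. These two subfans meet only over $\partial S$, so neither sequence affects the other subfan. Afterwards the restriction of $Y$ to $L_{j-1}\cup\partial\sigma$ lies over $B$. By Lemma \ref{lemma_lifting} we can maintain this property under any further blowups of $B$.

\smallskip
\noindent\framebox{Step 2:} By Corollary \ref{cor_cutting} we may assume that $B$ is projective. Consider the coordinates of $\sigma$, together with the pullbacks to $N$ of the primitive equations of the cones of codimension one in $B$. These are finitely many primitive linear forms. Since $R$ has enough units, there is a central vector $c$ of $\sigma$ such that $\overline{c}=\pi(c)$ is transversal to $B$. The vector $\overline{c}$ lies in the interior of $S$. By Proposition \ref{prop_striping} in dimension $n-1$ we may blow up $B$ until $B|_S$ is $\overline{c}$-striped.

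\smallskip
\noindent\framebox{Step 3:} By Lemma \ref{lemma_late} the fan $Y\cup(c*Y|_{\partial\sigma})$ is an iterated blowup of $Z_j$. By Lemma \ref{lemma_filling} further blowups, whose centers contain $c$, divide $\sigma$ into steps over $B$. They do not affect $Y$. This proves the claim for $j$.

\smallskip
Finally, let $Y$ be the iterated blowup of $Z_q$ given by the claim. By Lemma \ref{lemma_late} the fan $Y\cup(v*Y|_{\partial\sigma_\infty})$ is an iterated blowup of $Z$. Its new maximal cones are caps, so it is $v$-striped.
\end{proof}

\subsection{The case of a single cone}

\begin{lemma}\label{lemma_onecone}
Let $\tau$ be a smooth cone of dimension $n$, let $Z$ be a smooth subdivision of $\tau$, and let $D$ be a smooth subdivision of $\partial\tau$. There is a central vector $v$ of $\tau$ such that $Z$ and $v*D$ have a common iterated blowup.
\end{lemma}

\begin{proof}
We work in the span of $\tau$. By Corollary \ref{cor_cutting} we may assume that $Z$ is projective. Since $R$ has enough units, there is a central vector $v$ of $\tau$ that is transversal to $Z$. By Proposition \ref{prop_striping} we may then replace $Z$ by an iterated blowup that is $v$-striped over a fan $B$.

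The fan $D$ projects isomorphically onto a complete smooth fan. By Theorem \ref{thm_ring} in dimension $n-1$, this fan and $B$ have a common iterated blowup $B'$. Write $\tau=\{t\geq f_0(y)\}$. Then $v*\Gamma_{B'}(f_0)$ is an iterated blowup of $v*D$. By Lemma \ref{lemma_lifting} the fan $Z$ has an iterated blowup $Z'$ that is $v$-striped over $B'$. It is projective, and so it is an iterated blowup of $v*\Gamma_{B'}(f_0)$ by Lemma \ref{lemma_structure}.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm_ring}]
\framebox{The case $\Lambda=\{0\}$:} By Corollary \ref{cor_cutting} we may assume that $\Delta_1$ refines $\Delta_2$. Let $\tau_1,\ldots,\tau_q$ be the cones of dimension $n$ in $\Delta_2$, and put $A_j=\tau_1\cup\cdots\cup\tau_j$. Let $\Sigma_j$ be the subfan of $\Delta_2$ that consists of $\tau_1,\ldots,\tau_j$ and all cones of smaller dimension. We show by induction on $j$ that $\Delta_1$ and $\Sigma_j$ have iterated blowups that agree on $A_j$.

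Let $Y$ and $Y'$ be such blowups of $\Delta_1$ and $\Sigma_{j-1}$. By Lemma \ref{lemma_insulation} (i) we may assume that each of their cones in $A_{j-1}$ meets $\tau_j$ in a face. Lemma \ref{lemma_onecone}, applied to $Y|_{\tau_j}$ and $Y'|_{\partial\tau_j}$, yields a central vector $v$ and two sequences of blowups with centers in $\tau_j$. By Lemma \ref{lemma_late} the fan $Y'\cup(v*Y'|_{\partial\tau_j})$ is an iterated blowup of $\Sigma_j$. Apply the two sequences to $Y$ and to this fan. The results agree on $\tau_j$, and hence on $A_{j-1}$ by Lemma \ref{lemma_insulation} (ii).

We have now found iterated blowups of $\Delta_1$ and $\Delta_2$ that agree on $A_q$. Let $U=|\Sigma_0|$. Apply Lemma \ref{lemma_insulation} (i) to the common subfan on $A_q$ and to $U$, and apply Theorem \ref{thm_ring} in dimension $n-1$ to the two subdivisions of $U$. By Lemma \ref{lemma_insulation} (ii) the resulting fans agree everywhere.

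\smallskip
\noindent\framebox{Arbitrary $\Lambda$:} Let $u$ be a primitive generator of a ray of $\Lambda$. The cones of $\Delta_i$ that contain $u$ project to a smooth fan $\Delta_i/u$ of dimension less than $n$ for the lattice $N/Ru$. The two quotient fans have the same support and the common subfan $\Lambda/u$. By induction they have a common iterated blowup with no center in $\Lambda/u$. If $\langle u,e_1,\ldots,e_s\rangle$ is a cone, then the blowup at $u+e_1+\cdots+e_s$ induces on the quotient the blowup at the image of $e_1+\cdots+e_s$. So we can achieve $\Delta_1/u=\Delta_2/u$ by blowups with no center in $\Lambda$.

A primitive generator of a ray of this quotient lifts to generators $e$ of $\Delta_1$ and $e'$ of $\Delta_2$ that are adjacent to $u$, and $e'-e\in Ru$. If $e\neq e'$, then neither $\langle u,e\rangle$ nor $\langle u,e'\rangle$ belongs to $\Lambda$. By Lemma \ref{lemma_units} there are positive units $\lambda,\mu$ with $e+\lambda u=e'+\mu u$, and we blow up both fans at this vector. This does not change the quotient fan. Once this has been done for all its rays, $\Delta_1$ and $\Delta_2$ have the same cones containing $u$. Add these cones and their faces to $\Lambda$, and repeat the procedure for the next ray of the original fan $\Lambda$.

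In the end the cones that contain a ray of the original $\Lambda$, together with their faces, form a common subfan $A$. The cones that contain no such ray form subfans of $\Delta_1$ and $\Delta_2$ with the same support $U$. Apply Lemma \ref{lemma_insulation} (i) to $A$ and $U$, and then apply the first case to the two subdivisions of $U$. By Lemma \ref{lemma_insulation} (ii) we obtain a common iterated blowup. All these centers meet $U-\{0\}$, so none belongs to the original $\Lambda$.
\end{proof}

\section{Bounding the weights}\label{section_weights}

From now on, smoothness and primitivity refer to the usual integral structure unless another ring is named. A divisor of an $(m,K)$-admissible number is $(m,K)$-admissible. For $K\geq2$, a product of two such numbers is $(m,K^2)$-admissible.

\subsection{Values of linear forms}

We use the following classical consequence of Brun's sieve (see \cite[Chapters 2 and 10]{HR}). For every $s$ there is a number $b(s)$ with this property: if $a_1x+b_1,\ldots,a_sx+b_s$ are nonconstant integral polynomials and no prime divides all values of their product, then there are infinitely many positive integers $x$ at which each of them has at most $b(s)$ prime factors, counted with multiplicity.

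\begin{lemma}\label{lemma_sieve}
For every $s$ there is a constant $A(s)$ with the following property. Let $\ell_1,\ldots,\ell_s$ be primitive linear forms on $\Z^n$, let $Q$ be a full-dimensional rational cone, and let $m\geq1$. Then there is a vector $c\in\Z^n$ in the interior of $Q$ such that all $|\ell_j(c)|$ are $(m,A(s))$-admissible.
\end{lemma}

\begin{proof}
Choose $c_1\in\Z^n$ in the interior of $Q$ with all $\ell_j(c_1)\neq0$. Let $P$ be the set of primes dividing $m\cdot s!\cdot\prod_j\ell_j(c_1)$. For $p\in P$ let $p^{e(p)}$ be the smallest power of $p$ that exceeds $s$, and put $M=\prod_{p\in P}p^{e(p)}$.

A primitive form vanishes on a proportion $p^{-e(p)}<1/s$ of the vectors modulo $p^{e(p)}$. By the Chinese remainder theorem there is therefore a vector $c_0$ such that $p^{e(p)}\nmid\ell_j(c_0)$ for all $j$ and all $p\in P$. The number $d_j=\gcd(\ell_j(c_0),M)$ divides $\lcm(1,\ldots,s)$, and we have
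\begin{equation*}
\ell_j(c_0+xMc_1)=d_j(a_jx+b_j)\ ,
\end{equation*}
where the prime divisors of $a_j$ are exactly the primes in $P$ and no prime in $P$ divides $b_j$.

Hence no prime in $P$ divides a value of $a_jx+b_j$. A prime outside $P$ exceeds $s$, and modulo such a prime $\prod_j(a_jx+b_j)$ has at most $s$ roots. So the sieve applies. It remains to take $x$ so large that $c=c_0+xMc_1$ lies in the interior of $Q$.
\end{proof}

\subsection{Passing to the limit}

\begin{proposition}\label{prop_bounded}
For all $n$ and $r$ there is a constant $K$ such that the following holds for every $m\geq1$. Let $\Delta_1$ and $\Delta_2$ be simplicial fans in $\Q^n$ with the same support. Suppose that each has at most $r$ cones, all of $(m,r)$-admissible multiplicity, and let $\Lambda$ be a common subfan. Then $\Delta_1$ and $\Delta_2$ have a common refinement by at most $K$ star subdivisions each, such that no center belongs to $\Lambda$ and all cones that occur have $(m,K)$-admissible multiplicity.
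\end{proposition}

\begin{proof}
Suppose not. For every $\nu\geq1$ choose a counterexample $(m_\nu,\Delta_{1,\nu},\Delta_{2,\nu},\Lambda_\nu)$ for $K=\nu$. Fix a nonprincipal ultrafilter on the positive integers, to which the words ``almost all'' refer, and let ${}^*\Z$ be the ultrapower of $\Z$. It is an ordered domain whose finitely generated ideals are principal.

Let $S\subseteq{}^*\Z$ consist of the classes of those sequences $(d_\nu)$ for which there is a constant $C$ such that $d_\nu$ is $(m_\nu,C)$-admissible for almost all $\nu$. This set is closed under products and under positive divisors. Put
\begin{equation*}
R=S^{-1}\,{}^*\Z\ .
\end{equation*}
A positive element of ${}^*\Z$ is a unit in $R$ if and only if it lies in $S$.

We claim that $R$ has enough units. Its finitely generated ideals are principal. Up to a unit, a primitive linear form over $R$ has coprime coefficients in ${}^*\Z$, so it is represented by a sequence of primitive integral forms. A full-dimensional cone is represented by a sequence of full-dimensional rational cones. Given $s$ forms and a cone, apply Lemma \ref{lemma_sieve} for each $\nu$ with $m=m_\nu$. Since $A(s)$ does not depend on $\nu$, we obtain a vector in the interior of the cone on which all the forms take values in $\pm S$.

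There are only finitely many combinatorial types of triples $(\Delta_{1,\nu},\Delta_{2,\nu},\Lambda_\nu)$, so almost all of them have the same type. By \L o\'s's theorem they define simplicial fans $\Delta_1$ and $\Delta_2$ over the fraction field of $R$, with the same support and with a common subfan $\Lambda$.

The multiplicity of a simplicial cone is the greatest common divisor of the maximal minors of its primitive generators. Therefore a cone represented by a sequence $(\sigma_\nu)$ is smooth over $R$ if and only if $(\mult\sigma_\nu)\in S$. In particular, $\Delta_1$ and $\Delta_2$ are smooth over $R$. By Theorem \ref{thm_ring} they have a common iterated blowup over $R$ with no center in $\Lambda$.

This factorization involves finitely many star subdivisions and finitely many cones, each with multiplicity in $S$. By \L o\'s's theorem there is a constant $C$ such that, for almost all $\nu$, the conclusion of the proposition holds for the $\nu$-th counterexample with $K=C$. For $\nu\geq C$ this is a contradiction.
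\end{proof}

\subsection{Log-regular varieties}

We record how multiplicities change under a star subdivision. Let $\tau$ be a simplicial cone with primitive generators $e_1,\ldots,e_s$, and let $w$ be a primitive vector in its relative interior. Let $\tau_i$ be the cone obtained by replacing $e_i$ by $w$. By Cramer's rule,
\begin{equation}\label{eq_cramer}
(\mult\tau)\,w=\sum_i(\mult\tau_i)\,e_i\ .
\end{equation}
If $\rho$ is a simplicial cone with face $\tau$, then replacing $e_i$ by $w$ in $\rho$ gives a cone of multiplicity $\mult\rho\cdot\mult\tau_i/\mult\tau$. This number divides $\mult\rho\cdot\mult\tau_i$. Moreover, the multiplicity of a face of a simplicial cone divides the multiplicity of the cone.

\begin{proof}[Proof of Theorem \ref{thm_logregular}]
By \cite[Sections 9 and 10]{Kato} subdivisions of $\Sigma_X$ induce toroidal modifications, so we may work with cone complexes. Let $\Lambda$ be the set of cones common to $\Sigma_{X_1}$ and $\Sigma_{X_2}$.

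Suppose that, after star subdivisions with no center in $\Lambda$, the two subdivisions agree on the cones of $\Sigma_X$ of dimension less than $j$. Suppose also that every cone of $\Sigma_X$ contains at most $r_j$ of their cones, and that all multiplicities so far have been $(m,r_j)$-admissible, where $r_j$ depends only on $n$ and $r$. For $j=1$ this holds with $r_1=r$.

For every cone $\sigma\in\Sigma_X$ of dimension $j$, apply Proposition \ref{prop_bounded} to its two subdivisions. As common subfan take the cones in $\partial\sigma$ together with the cones of $\Lambda$ in $\sigma$. No center lies in $\partial\sigma$, so the sequences for different $\sigma$ do not interfere on the $j$-skeleton, and we perform them one after the other. The two subdivisions then agree on the $j$-skeleton.

A cone of $\Sigma_X$ has at most $r$ faces, so it contains a number of these centers that is bounded in terms of $n$ and $r$. By the remarks following \eqref{eq_cramer}, our assumptions now hold for $j+1$ with a constant $r_{j+1}$ that depends only on $n$ and $r$. After the step $j=n$ the two subdivisions coincide, and (i) holds. Since no center belongs to $\Lambda$, we get (ii). A point of the stratum of $X$ with cone $\sigma$ lies in the image of a center only if the cone of this center is contained in $\sigma$, and this gives (iii).
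\end{proof}

\subsection{Root constructions}

A \emph{marking} of a simplicial fan or cone complex is a choice of a positive integral multiple $s_\rho e_\rho$ of the primitive generator of each ray $\rho$. A marking defines a smooth toric or toroidal stack whose coarse space is the given variety. The $q$-th root construction along the divisor of $\rho$ multiplies $s_\rho$ by $q$. The ordinary blowup of a closed stratum is the star subdivision whose new ray is marked by the sum of the marked generators of the center. We refer to \cite{BCS} and \cite{Bergh} for these standard facts. The order of the stabilizer along the stratum of $\sigma$ is $\mult\sigma\cdot\prod_{\rho\subseteq\sigma}s_\rho$.

\begin{proof}[Proof of Theorem \ref{thm_toric} and Corollary \ref{cor_tame}]
Start from the two sequences of star subdivisions given by Proposition \ref{prop_bounded}, or by Theorem \ref{thm_logregular} with $m=p$. Mark the initial fans by their primitive generators. Consider one star subdivision, with the notation of \eqref{eq_cramer}. Suppose that its center is currently marked by the vectors $s_ie_i$, and put $d=\prod_is_i$. Take a root of order $(d/s_i)\mult\tau_i$ along the $i$-th ray. By \eqref{eq_cramer} the sum of the new marked generators is $d\,(\mult\tau)\,w$, so the ordinary blowup now realizes the given star subdivision.

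At the end we have one fan with two markings $s_\rho$ and $s'_\rho$. Taking roots of order $s'_\rho$ on one side and of order $s_\rho$ on the other makes the two stacks equal.

The order of every root used is a product of multiplicities of cones that occur in the two sequences. In the situation of Corollary \ref{cor_tame} these multiplicities are prime to $p$, since $p>K$. Hence all orders of roots and of stabilizers are prime to $p$, which proves the corollary.

In the situation of Theorem \ref{thm_toric}, the number of roots and the number of factors in each product are bounded in terms of $n$ and $r$. So all orders are $(m,K')$-admissible for a constant $K'=K'(n,r)$. Factoring each root construction into root constructions of prime order proves the theorem.
\end{proof}

\begin{example}\label{example_sharp}
Let $\Delta_1$ be the fan of $\PP^1\times\PP^1$, and let $\Delta_2$ be its image under $(x,y)\mapsto(x,y+ax)$ for an integer $a\geq1$. Every common refinement contains the ray through $(1,a)$. Only finitely many fans arise from $\Delta_1$ by a bounded number of blowups and of roots of bounded order. Thus, already for $n=2$, Theorem \ref{thm_toric} becomes false if only the primes $q\leq K$ are allowed. Note also that the direct weighted blowup at $(1,a)$ creates a cone of multiplicity $a$, which is wild whenever the characteristic divides $a$.
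\end{example}

\begin{thebibliography}{AKMW02}

\bibitem[AKMW02]{AKMW}
D.~Abramovich, K.~Karu, K.~Matsuki, and J.~W\l odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem[AP24]{AP}
K.~Adiprasito and I.~Pak, \emph{All triangulations have a common stellar subdivision}, arXiv:2404.05930.

\bibitem[Ber17]{Bergh}
D.~Bergh, \emph{Functorial destackification of tame stacks with abelian stabilisers}, Compos. Math. \textbf{153} (2017), 1257--1315.

\bibitem[BCS05]{BCS}
L.~Borisov, L.~Chen, and G.~Smith, \emph{The orbifold Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005), 193--215.

\bibitem[DCP85]{DCP}
C.~De Concini and C.~Procesi, \emph{Complete symmetric varieties II. Intersection theory}, Adv. Stud. Pure Math. \textbf{6} (1985), 481--513.

\bibitem[HR74]{HR}
H.~Halberstam and H.-E.~Richert, \emph{Sieve methods}, Academic Press, 1974.

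\bibitem[Kar05]{Karu}
K.~Karu, \emph{Local strong factorization of toric birational maps}, J. Algebraic Geom. \textbf{14} (2005), 165--175.

\bibitem[Kat94]{Kato}
K.~Kato, \emph{Toric singularities}, Amer. J. Math. \textbf{116} (1994), 1073--1099.

\bibitem[Mor96]{Morelli}
R.~Morelli, \emph{The birational geometry of toric varieties}, J. Algebraic Geom. \textbf{5} (1996), 751--782.

\bibitem[Mor07]{Morris}
D.~W.~Morris, \emph{Bounded generation of $\mathrm{SL}(n,A)$ (after D.~Carter, G.~Keller, and E.~Paige)}, New York J. Math. \textbf{13} (2007), 383--421.

\bibitem[Oda78]{Oda}
T.~Oda, \emph{Lectures on torus embeddings and applications}, Tata Institute of Fundamental Research, 1978.

\bibitem[Tev07]{Tevelev}
J.~Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. \textbf{129} (2007), 1087--1104.

\bibitem[TZ26]{TZ}
Y.~Tschinkel and Z.~Zhang, \emph{Oda's conjecture in dimension 3}, arXiv:2612.15257.

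\bibitem[Uli15]{Ulirsch}
M.~Ulirsch, \emph{Tropical compactification in log-regular varieties}, Math. Z. \textbf{280} (2015), 195--210.

\bibitem[vdK77]{vdK}
W.~van der Kallen, \emph{The $K_2$ of rings with many units}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 473--515.

\bibitem[W\l o97]{Wlodarczyk}
J.~W\l odarczyk, \emph{Decomposition of birational toric maps in blow-ups and blow-downs}, Trans. Amer. Math. Soc. \textbf{349} (1997), 373--411.

\end{thebibliography}

\end{document}
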